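# A short proof of the high-friction limits of the Vlasov–Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han-Kwan and Michel derived the transport–Navier–Stokes and inhomogeneous Navier–Stokes equations as high-friction limits of the Vlasov–Navier–Stokes system on $\mathbb T^3$. Their proof propagates a uniform Lipschitz bound on the fluid velocity. We show that no such bound is needed. The energy inequality alone implies that, once particles of total mass $O(\varepsilon)$ are set aside, the others have bounded density for all time. Each limit then follows from one Grönwall argument. This proves their three main theorems, with rates, under weaker hypotheses and on the whole lifespan of the limiting solution.

## 1. Introduction

### 1.1. Setting

Let $\mathbb T^3=\mathbb R^3/(2\pi\mathbb Z)^3$ carry normalized Lebesgue measure and its distance $d$. Write $\|\cdot\|_r$ for the $L^r(\mathbb T^3)$ norm and $\langle\cdot\rangle$ for the mean. For $0<\varepsilon\le1$ consider

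$$
\begin{cases}
\partial_tu_\varepsilon+u_\varepsilon\cdot\nabla u_\varepsilon-\Delta u_\varepsilon+\nabla p_\varepsilon=\dfrac1\gamma\displaystyle\int_{\mathbb R^3}\Big(\frac v\sigma-u_\varepsilon\Big)f_\varepsilon\,dv,\qquad \operatorname{div}u_\varepsilon=0,\\[3mm]
\partial_tf_\varepsilon+\dfrac v\sigma\cdot\nabla_xf_\varepsilon+\dfrac1\varepsilon\operatorname{div}_v\big[(\sigma u_\varepsilon-v)f_\varepsilon\big]=0,
\end{cases}\tag{1}
$$

and put $\rho_\varepsilon=\int f_\varepsilon\,dv$. The regimes are:

- **light:** $\gamma=1$ and $\sigma=\varepsilon^\alpha$ with $0\le\alpha\le\frac12$ (called *light and fast* when $\alpha>0$);
- **fine:** $\gamma=\varepsilon$ and $\sigma=1$.

A *weak solution* is a distributional solution with $u_\varepsilon\in L^2_{\rm loc}H^1$ weakly continuous in $L^2$ and $0\le f_\varepsilon\in L^\infty_{\rm loc}(L^1\cap L^\infty)$, such that for a.e. $t>0$

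$$
\frac12\|u_\varepsilon(t)\|_2^2+\frac{\varepsilon}{2\gamma}\iint\Big|\frac v\sigma\Big|^2f_\varepsilon(t)+\int_0^t\Big(\|\nabla u_\varepsilon\|_2^2+\frac1\gamma\iint\Big|\frac v\sigma-u_\varepsilon\Big|^2f_\varepsilon\Big)\le \mathcal E_0 .\tag{2}
$$

Here $\mathcal E_0$ is the value of the left side at $t=0$. This class contains the solutions considered in [HM].

Set $\kappa=0$ in the light regimes and $\kappa=1$ in the fine regime. The limit system is

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad(1+\kappa\rho)\,G=\Delta u-\nabla p,\qquad\operatorname{div}u=0,\tag{3}
$$

where $G:=\partial_tu+u\cdot\nabla u$. We write $L(t)=\|\nabla u(t)\|_\infty$. A solution is *strong* on $[0,T]$ if, for some $K<\infty$,

$$
\sup_{t\le T}\|u(t)\|_{H^1}+\int_0^T\Big(L+\|\nabla^2u\|_2^2+\|G\|_2^2+t\|G\|_{H^1}^2\Big)dt\le K.\tag{4}
$$

For two measures of equal mass, $W_1$ is the supremum of the difference of their integrals over 1-Lipschitz functions.

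### 1.2. Known results

The three main theorems of Han-Kwan and Michel [HM, §1.3] make the following standing assumptions, with $p>3$ and $q>4$:

- $u^0_\varepsilon$ is bounded in $H^1\cap B^{2-2/p}_{p,p}$;
- $|v|^qf^0_\varepsilon$ is bounded in $L^1_vL^\infty_x$, and $(1+|v|^q)f_\varepsilon^0$ is bounded in $L^\infty$;
- $u^0_\varepsilon\to u^0$ in $L^2$ and $W_1(\rho^0_\varepsilon,\rho^0)\to0$.

**(HM1) Light regime, $\alpha=0$.** For some $T>0$, $u_\varepsilon(t)\to u(t)$ in $L^2$ for all $t\le T$, and $\int_0^TW_1(f_\varepsilon,\rho\otimes\delta_{v=u})\,dt\to0$. Every $T$ is allowed if $\|u^0_\varepsilon\|_{\dot H^{1/2}}$ and $\|u^0_\varepsilon-\langle u^0_\varepsilon\rangle\|_2$ are small. If also $\iint|v-u^0_\varepsilon|f^0_\varepsilon\to0$, then $f_\varepsilon(t)$ converges for each $t>0$. All convergences are quantitative.

**(HM2) Light and fast regime.** The same holds with limit $\rho\otimes\delta_{v=0}$, the last condition becoming $\iint|v|f^0_\varepsilon\to0$. If $\alpha=\frac12$, then $\iint|v|^2f^0_\varepsilon$ must be small, and the rates require $\iint|v|f^0_\varepsilon\to0$.

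**(HM3) Fine regime.** Suppose $\|f^0_\varepsilon\|_{L^1_vL^\infty_x}$ is small and $\iint|v-u^0_\varepsilon|^pf_\varepsilon^0\lesssim\varepsilon^{p-1}$. Then for some $T>0$ and all $t\le T$, $u_\varepsilon(t)\to u(t)$ in $L^2$ and $W_1(f_\varepsilon(t),\rho(t)\otimes\delta_{v=u(t)})\to0$. Every $T$ is allowed if $\|u^0_\varepsilon\|_{\dot H^{1/2}}$ and the initial modulated energy are small; the latter controls $\|u^0_\varepsilon-\langle u^0_\varepsilon\rangle\|_2^2$. The convergence is quantitative if $(\rho,u)$ is smooth enough.

To my knowledge, [HM] contains the only proof of these theorems. It bounds $\rho_\varepsilon$ in $L^\infty$ through a bootstrap on $\int\|\nabla u_\varepsilon\|_\infty\,dt$. Closing the bootstrap takes Fujita–Kato estimates for $u_\varepsilon$, maximal parabolic regularity, decay of a modulated energy, and several desingularizations of the drag force.

Variants with gravity or an inhomogeneous carrier fluid are treated in [E, SWYZ]. The Vlasov–Stokes analogue is treated in [Hö, HS], again through uniform Lipschitz bounds. For the model with velocity diffusion, whose limit is Maxwellian, see [GJV, CJ, FLQW].

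### 1.3. The result

We assume only

$$
\|u^0_\varepsilon\|_2+\int_{\mathbb R^3}(1+|v|^2)\,\|f^0_\varepsilon(\cdot,v)\|_\infty\,dv\le M,\qquad 0\le\rho^0\le M,\qquad\int\rho^0=\int\rho^0_\varepsilon.\tag{5}
$$

With $r'$ the conjugate exponent of $r$, the initial errors are

$$
\chi=\|u^0_\varepsilon-u^0\|_2+\sqrt\varepsilon,\qquad
\omega_r=\Big(\iint|v-\sigma u^0|^rf^0_\varepsilon\Big)^{1/r},\qquad
\beta_r=\sup_{\|\nabla\phi\|_{r'}\le1}\int(\rho^0_\varepsilon-\rho^0)\phi .
$$

Thus $\beta_1=W_1(\rho^0_\varepsilon,\rho^0)$ and $\beta_2=\|\rho^0_\varepsilon-\rho^0\|_{\dot H^{-1}}$. Poincaré's inequality gives $\beta_3\le C$, and mollifying $\phi$ at scale $h\le1$ gives $\beta_3\le C(h+h^{-2}\beta_1)$. Hence

$$
\beta_1\le\beta_2\le\beta_3\le C\beta_1^{1/3}.\tag{6}
$$

**Theorem.** *Let $(u_\varepsilon,f_\varepsilon)$ be any weak solution of (1), and let $(\rho,u)$ be a strong solution of (3) on $[0,T]$. Assume (5). Then the following estimates hold for all $t\in[0,T]$.*

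**(a)** *In the light regimes, for every $\alpha\in[0,\frac12]$,*

$$
\|u_\varepsilon(t)-u(t)\|_2\le C\chi,\qquad
W_1\big(f_\varepsilon(t),\rho(t)\otimes\delta_{v=\sigma u(t)}\big)\le C\big(\chi+\beta_2+e^{-t/\varepsilon}\omega_1\big).
$$

*One may replace $\beta_2$ by $(1+L(t))\beta_1$.*

**(b)** *In the fine regime,*

$$
\|u_\varepsilon(t)-u(t)\|_2+W_1\big(f_\varepsilon(t),\rho(t)\otimes\delta_{v=u(t)}\big)\le C\big(\chi+\omega_2+\varepsilon^{1/8}+\beta_3^{1/3}\big).
$$

*If $u,G\in L^\infty(0,T;W^{1,\infty})$, the right side improves to $C(\chi+\omega_2+\beta_2)$.*

*Here $C=C_*e^{C_*T}$, where $C_*$ depends only on $M$ and $K$, and in the last assertion also on the two norms assumed finite.*

Section 7 deduces (HM1)–(HM3).

**What is new.** The new ingredient is the Lemma of Section 3. It replaces the whole bootstrap, so that (2) is the only a priori bound we need on solutions of (1). No compactness argument for the coupled system is needed either. The statement is also stronger than in [HM]:

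- $u^0_\varepsilon$ need only lie in $L^2$, and convergence holds as long as the limit is strong.
- The case $\alpha=\frac12$ needs no extra hypothesis.
- In the light regimes, $f_\varepsilon(t)$ converges for each $t>0$ even for ill-prepared data.
- The fine regime needs neither smallness of $f^0_\varepsilon$ nor a rate of preparation, and there is a rate for merely bounded $\rho^0$.

We do not recover the further results in the body of [HM] that come with its bootstrap, such as the uniform $L^\infty$ bound on $\rho_\varepsilon$ or the large-time decay.

**Borrowed ideas.** The relative energy is that of [GJV, HM], and the use of the $L^1_vL^\infty_x$ norm comes from [Hö, HM]. Integrating a maximal function along trajectories is due to Crippa and De Lellis [CDL]; maximal functions were applied to uniqueness for this system in [HMMM]. The Riccati equation in Section 3, and the fact that compression is quadratic in the velocity gradient, are familiar in the physics of inertial particles [Ma, FFS]. Pairing a weak norm of a density difference with a time-weighted bound on $G$ comes from uniqueness proofs for (3), such as [DW, HSWZ].

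## 2. Standard tools

Since $\varepsilon\le\gamma\sigma^2$ in all regimes, (5) gives $\mathcal E_0\le C$.

**Trajectories.** Consider the field $b(t,x,\xi)=(\xi,(u_\varepsilon-\xi)/\varepsilon)$. It lies in $L^1_{\rm loc}W^{1,1}_{\rm loc}$ and has constant divergence. The quotient $|b|/(1+|\xi|)$ is bounded where $1+|\xi|\ge|u_\varepsilon|$, and its integral elsewhere is at most $C_\varepsilon\|u_\varepsilon\|_3^3$, which is locally integrable in time.

The DiPerna–Lions theory [DL, §§II–III] therefore gives, for almost every label $(x,v)$, a solution of

$$
\dot X=V,\qquad\varepsilon\dot V=u_\varepsilon(t,X)-V,\qquad(X_0,V_0)=(x,v/\sigma),\tag{7}
$$

with two properties:

- $f_\varepsilon(t)$ is the image of $\mu:=f^0_\varepsilon\,dx\,dv$ under $(X_t,\sigma V_t)$;
- for each $t$, $(X_t,V_t)$ is the limit, locally in measure, of the classical flows obtained by mollifying $u_\varepsilon$ in $x$.

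We abbreviate $\phi(t,X_t)$ to $\phi(X)$. Lebesgue norms over sets of labels are taken with respect to $\mu$.

**Maximal functions** (see [CDL, Appendix A]). Let $1<s<\infty$ and $\phi\in W^{1,s}(\mathbb T^3)$. A fixed multiple $g$ of the Hardy–Littlewood maximal function of $|\nabla\phi|$ satisfies

$$
\|g\|_s\le C_s\|\nabla\phi\|_s,\qquad|\nabla\phi|\le g,\qquad|\phi(x)-\phi(y)|\le d(x,y)\big(g(x)+g(y)\big).\tag{8}
$$

The pointwise inequalities hold for $x,y$ outside a null set, and everywhere if $\phi\in C^1$.

## 3. Most particles never concentrate

**Lemma.** *There is a partition $\mathbb T^3\times\mathbb R^3=\mathcal G\cup\mathcal B$ of the labels, independent of time, such that*

$$
\int_{\mathcal G}\phi(X_t)\,d\mu\le4M\int_{\mathbb T^3}\phi\quad\text{for all }t\ge0\text{ and all Borel }\phi\ge0,\tag{9}
$$

$$
\int_{\mathcal B}(1+|v|^2)\,d\mu\le C\varepsilon.\tag{10}
$$

The idea is that particles do not concentrate until they have met large velocity gradients. Until then their density is bounded, so the energy inequality limits how many can meet such gradients.

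*Proof.* **Step 1: a Riccati inequality.** Let $r\ge0$ be locally absolutely continuous on $[0,t)$, with

$$
r(0)=0,\qquad\varepsilon\dot r\le k-r+\varepsilon r^2,\qquad\varepsilon\int_0^tk^2\le\tfrac1{10}.
$$

Then

$$
\varepsilon r<\tfrac12\quad\text{on }[0,t),\qquad\int_0^tr^2\le4\int_0^tk^2.\tag{11}
$$

Indeed, as long as $\varepsilon r\le\frac12$ we have $\varepsilon(r^2)'\le2kr-r^2\le2k^2-\frac12r^2$. Hence $\varepsilon r^2+\frac12\int r^2\le2\int k^2$. In particular $(\varepsilon r)^2\le\frac15$, so $\varepsilon r$ never reaches $\frac12$.

In Steps 2–4, replace $u_\varepsilon$ in (7) by a spatial mollification $U$, which is still divergence free. Let $g(t,\cdot)$ be associated with $U(t,\cdot)$ by (8). Fix $v$, regard $X_t$ as a function of $x$, and set

$$
E_t=\Big\{x\in\mathbb T^3:\ \varepsilon\int_0^tg(s,X_s(x))^2\,ds\le\tfrac1{40}\Big\},\qquad E=\bigcap_{t\ge0}E_t .
$$

**Step 2: $X_t$ is injective on $E_t$.** Lift the flow to $\mathbb R^3$. Let $x,y$ be any lifts of two distinct points of $E_t$, and put $z=X(x)-X(y)$. Then $\dot z(0)=0$ and, by (8),

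$$
|\varepsilon\ddot z+\dot z|\le k|z|,\qquad k=g(X(x))+g(X(y)),\qquad\varepsilon\int_0^tk^2\le\tfrac1{10}.
$$

As long as $z\ne0$, the ratio $r=|\dot z|/|z|$ satisfies the hypotheses of Step 1. Thus $|\dot z|\le|z|/(2\varepsilon)$, and $z$ cannot vanish on $[0,t]$. The lifts were arbitrary, so the two images are distinct in $\mathbb T^3$.

**Step 3: $\det\nabla_xX_t\ge\frac12$ on $E_t$.** The matrix $J=\nabla_xX$ solves $\varepsilon\ddot J+\dot J=\nabla U(X)J$, with $J(0)=\mathrm{Id}$ and $\dot J(0)=0$. As long as $\det J>0$, the matrix $B=\dot JJ^{-1}$ solves

$$
\varepsilon\dot B=\nabla U(X)-B-\varepsilon B^2,\qquad B(0)=0.
$$

Step 1 applies to the Frobenius norm $r=|B|$ with $k=g(X)$, and gives $\varepsilon\int|B|^2\le\frac1{10}$.

Put $\ell=\log\det J$, so that $\dot\ell=\operatorname{tr}B$. Taking the trace and using $\operatorname{div}U=0$ gives

$$
\varepsilon\ddot\ell+\dot\ell=-\varepsilon\operatorname{tr}(B^2),\qquad\ell(0)=\dot\ell(0)=0.
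$$

Therefore

$$
|\ell(s)|=\varepsilon\Big|\int_0^s\big(1-e^{-(s-\tau)/\varepsilon}\big)\operatorname{tr}\big(B(\tau)^2\big)\,d\tau\Big|\le\tfrac1{10}.
$$

So $\det J$ stays above $e^{-1/10}>\frac12$ on all of $[0,t]$.

**Step 4: $E$ has nearly full measure.** By Steps 2 and 3 and the change of variables formula,

$$
\int_{E_t}\phi(X_t(x))\,dx\le2\int\phi\qquad(\phi\ge0).\tag{12}
$$

If $x\notin E$, the times $t$ with $x\in E_t$ form an interval $[0,\tau]$, and $\varepsilon\int_0^\tau g(X)^2=\frac1{40}$. Integrate this identity over $x\notin E$, then use (12), (8) and (2):

$$
\frac{|\mathbb T^3\setminus E|}{40}\le\varepsilon\int_0^\infty\!\!\int_{E_t}g(t,X_t(x))^2\,dx\,dt\le2\varepsilon\int_0^\infty\|g\|_2^2\,dt\le C\varepsilon\int_0^\infty\|\nabla u_\varepsilon\|_2^2\,dt\le C\varepsilon.\tag{13}
$$

**Step 5: removing the mollification.** Take mollifications $U_n\to u_\varepsilon$, with flows $X^n$. Let $\mathcal G_n$ be the set of labels $(x,v)$ such that $x$ lies in the set $E$ built from $U_n$ and $v$. Put $m(v)=(1+|v|^2)\|f^0_\varepsilon(\cdot,v)\|_\infty$. By (5), (12) and (13), for continuous $\phi\ge0$,

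$$
\iint\mathbf 1_{\mathcal G_n}\,m\,\phi(X^n_t)\,dx\,dv\le2M\int\phi,\qquad\iint(1-\mathbf 1_{\mathcal G_n})\,m\,dx\,dv\le C\varepsilon .
$$

Along a subsequence, $\mathbf 1_{\mathcal G_n}$ converges weakly-$*$ in $L^\infty$ to some $\theta$ with $0\le\theta\le1$. For each $t$, $m\,\phi(X^n_t)\to m\,\phi(X_t)$ in $L^1(dx\,dv)$. So both inequalities hold with $\theta$ and $X_t$ in place of $\mathbf 1_{\mathcal G_n}$ and $X_t^n$.

Set $\mathcal G=\{\theta\ge\frac12\}$ and let $\mathcal B$ be its complement. Then $\mathbf 1_{\mathcal G}\le2\theta$ and $\mathbf 1_{\mathcal B}\le2(1-\theta)$. This gives (10), and (9) for continuous $\phi$. Since (9) is an inequality between finite measures, it extends to Borel $\phi$. ∎

## 4. Comparison with the limit

This section applies to all regimes. Define

$$
w=u_\varepsilon-u,\qquad S=V-u_\varepsilon(X)=-\varepsilon\dot V,\qquad Z=V-u(X)=S+w(X)\quad\text{on }\mathcal G.
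$$

By (2), $V$ and $S$ belong to $L^2(dt\,d\mu)$ on $[0,T]$.

### The fluid

Since $\frac\varepsilon2\frac d{dt}|V|^2=-S\cdot V$, inequality (2) is equivalent to

$$
\tfrac12\|u_\varepsilon(t)\|_2^2+\int_0^t\|\nabla u_\varepsilon\|_2^2\le\tfrac12\|u^0_\varepsilon\|_2^2+\frac1\gamma\int_0^t\!\!\int S\cdot u_\varepsilon(X)\,d\mu .
$$

The drag force and $u_\varepsilon\cdot\nabla u_\varepsilon$ lie in $L^2_tL^1_x$, and $H^2\subset L^\infty$. So $u\in L^2H^2\cap H^1L^2$ is an admissible test function in the fluid equation, which gives

$$
\frac d{dt}\int u_\varepsilon\cdot u=\int u_\varepsilon\cdot(G+w\cdot\nabla u)-\int\nabla u_\varepsilon:\nabla u+\frac1\gamma\int S\cdot u(X)\,d\mu .
$$

Incompressibility gives $\frac d{dt}\frac12\|u\|_2^2=\int u\cdot(G+w\cdot\nabla u)$, and (3) gives $\int(G\cdot w+\nabla u:\nabla w)=-\kappa\int\rho\,G\cdot w$. Combining these four relations,

$$
\tfrac12\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\le\tfrac12\|w(0)\|_2^2+\int_0^t\Big(L\|w\|_2^2+\frac1\gamma\int S\cdot w(X)\,d\mu+\kappa\int\rho\,G\cdot w\Big).\tag{14}
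$$

By weak lower semicontinuity, (14) holds for every $t\le T$.

### The particles

On $\mathcal G$ the chain rule gives

$$
\dot Z=-\frac S\varepsilon-G(X)-(Z\cdot\nabla)u(X).\tag{15}
$$

To justify it, apply the classical chain rule to a spatial mollification of $u$ and integrate in time. Every term converges in $L^1(\mathcal G)$, by (9) and because $V\in L^2(dt\,d\mu)$.

Let $\Phi_t$ be the flow of $u$. It preserves measure and is bi-Lipschitz with constant $e^K$. Put $Y_t=\Phi_t(x)$ and $D_t=d(X_t,Y_t)$. The image of $\mu$ under $Y_t$ is $\tilde\rho(t)=\rho^0_\varepsilon\circ\Phi_t^{-1}\le M$, while $\rho(t)=\rho^0\circ\Phi_t^{-1}$. We have

$$
D_t\le e^K\int_0^t|Z_s|\,ds\quad\text{on }\mathcal G,\tag{16}
$$

$$
\int_{\mathcal G}|\phi(X_t)-\phi(Y_t)|\,d\mu\le C\|D_t\|_{L^r(\mathcal G)}\|\nabla\phi\|_{r'}\qquad(r=2,3),\tag{17}
$$

$$
\Big|\int(\tilde\rho-\rho)(t)\,\phi\Big|\le e^K\beta_r\|\nabla\phi\|_{r'}\qquad(r=1,2,3).\tag{18}
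$$

Here (16) is Grönwall's lemma applied to $\dot X-\dot Y=Z+u(X)-u(Y)$. Estimate (17) follows from (8), Hölder's inequality, (9) and $\tilde\rho\le M$. For (18), use $\phi\circ\Phi_t$ in the definition of $\beta_r$.

### The Wasserstein distance

Let $\psi(x,v)$ be 1-Lipschitz and put $\phi(x)=\psi(x,\sigma u(t,x))$. Then $\|\nabla\phi\|_2\le C$ and $\|\nabla\phi\|_\infty\le1+L(t)$. Write

$$
\begin{aligned}
\iint\psi f_\varepsilon-\int\phi\rho
={}&\int_{\mathcal G}\big[\psi(X,\sigma V)-\phi(X)\big]d\mu+\int_{\mathcal G}\big[\phi(X)-\phi(Y)\big]d\mu\\
&+\int_{\mathcal B}\big[\psi(X,\sigma V)-\phi(Y)\big]d\mu+\int(\tilde\rho-\rho)\phi .
\end{aligned}
$$

The first integrand is at most $\sigma|Z|$, and the third is at most $C+|V|+|u(Y)|$. By (17), (18), Cauchy–Schwarz and (10),

$$
W_1\big(f_\varepsilon(t),\rho(t)\otimes\delta_{v=\sigma u(t)}\big)\le\sigma\|Z_t\|_{L^1(\mathcal G)}+C\Big(\|D_t\|_{L^2(\mathcal G)}+\sqrt\varepsilon+\sqrt\varepsilon\,\|V_t\|_{L^2(\mathcal B)}+\beta_2\Big).\tag{19}
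$$

Using (18) with $r=1$ replaces $\beta_2$ by $(1+L(t))\beta_1$.

## 5. The light regimes: proof of (a)

Here $\gamma=1$, $\kappa=0$ and $\sqrt\varepsilon\le\sigma\le1$. Put $N(t)=\sup_{s\le t}\|w(s)\|_2$. We estimate the term $S\cdot w(X)$ in (14).

**On $\mathcal G$.** Substitute $S=Z-w(X)$ in (15) and apply Grönwall's lemma:

$$
|Z_t|\le e^K\big(e^{-t/\varepsilon}|Z_0|+Q_t\big),\qquad Q_t=\int_0^te^{-(t-s)/\varepsilon}\Big(\frac{|w(X)|}\varepsilon+|G(X)|\Big)ds.\tag{20}
$$

By (5), $\|Z_0\|_{L^2(\mathcal G)}\le C/\sigma\le C\varepsilon^{-1/2}$. By Minkowski's inequality, (9) and $G\in L^2L^2$,

$$
\|Q_t\|_{L^2(\mathcal G)}\le C\big(N(t)+\sqrt\varepsilon\big).\tag{21}
$$

Now $S\cdot w(X)=Z\cdot w(X)-|w(X)|^2\le|Z||w(X)|$. Using (9) again,

$$
\int_0^t\!\!\int_{\mathcal G}S\cdot w(X)\,d\mu\le C\int_0^t\big(\varepsilon^{-1/2}e^{-s/\varepsilon}+N+\sqrt\varepsilon\big)N\,ds\le C\sqrt\varepsilon\,N(t)+C\int_0^tN^2 .
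$$

**On $\mathcal B$.** Since $w(X)=V-S-u(X)$,

$$
S\cdot w(X)=-\frac\varepsilon2\frac d{dt}|V|^2-|S|^2-S\cdot u(X)\le-\frac\varepsilon2\frac d{dt}|V|^2+\frac14\|u\|_\infty^2 .
$$

We have $\varepsilon|V_0|^2\le|v|^2$ and $u\in L^2L^\infty$. So (10) gives

$$
\int_0^t\!\!\int_{\mathcal B}S\cdot w(X)\,d\mu+\frac\varepsilon2\|V_t\|^2_{L^2(\mathcal B)}\le C\varepsilon .
$$

**Conclusion.** Inserting both bounds in (14),

$$
\|w(t)\|_2^2+\varepsilon\|V_t\|_{L^2(\mathcal B)}^2\le C\chi^2+C\sqrt\varepsilon\,N(t)+C\int_0^t(1+L)N^2 .
$$

Take the supremum in time, absorb the middle term by Young's inequality, and apply Grönwall's lemma. This gives

$$
N(T)+\sup_{t\le T}\sqrt\varepsilon\,\|V_t\|_{L^2(\mathcal B)}\le C\chi .
$$

Then (20), (21) and (16) give

$$
\sigma\|Z_t\|_{L^1(\mathcal G)}\le C\big(e^{-t/\varepsilon}\omega_1+\chi\big),\qquad\|D_t\|_{L^2(\mathcal G)}\le C\chi .
$$

Together with (19), this proves (a). ∎

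## 6. The fine regime: proof of (b)

Here $\gamma=\varepsilon$ and $\sigma=\kappa=1$. We have no density bound for the particles of $\mathcal B$, so we compare them with a smoother field. Let $\bar u$ be the spatial mollification of $u$ at a scale $h\in(0,1]$, and put $\bar G=\partial_t\bar u+\bar u\cdot\nabla\bar u$. On $\mathcal B$ define $Z=V-\bar u(X)$. Then (15) holds on $\mathcal B$ with $(\bar u,\bar G)$ in place of $(u,G)$, and $\|\nabla\bar u\|_\infty\le L$. Set

$$
H(t)=\|w(t)\|_2^2+\int|Z_t|^2d\mu+\int_0^t\Big(\|w\|_{H^1}^2+\frac1\varepsilon\int|S|^2d\mu\Big)ds .
$$

This function is bounded by (2) and (4). Since $\|u^0-\bar u(0)\|_2\le Ch$, we have $H(0)\le C(\chi^2+\omega_2^2+h^2)$.

**Step 1: the relative energy inequality.** On $\mathcal G$ we have $Z=S+w(X)$. So (15) and Young's inequality give

$$
\frac12\frac d{dt}|Z|^2+\frac{S\cdot w(X)}\varepsilon+\frac{|S|^2}{2\varepsilon}\le L|Z|^2+\frac\varepsilon2|G(X)|^2-(G\cdot w)(X).
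$$

On $\mathcal B$ we have $Z=S+w(X)+(u-\bar u)(X)$, and likewise

$$
\frac12\frac d{dt}|Z|^2+\frac{S\cdot w(X)}\varepsilon+\frac{|S|^2}{2\varepsilon}\le(1+L)|Z|^2+\frac{\|u-\bar u\|_\infty^2}{2\varepsilon}+\|\bar G\|_\infty^2 .
$$

Integrate these inequalities and add (14). The terms $\varepsilon^{-1}S\cdot w(X)$ cancel. Using (9) and $\mu(\mathcal B)\le C\varepsilon$, we obtain

$$
H(t)+\int_0^t\|w\|_{H^1}^2\le H(0)+C(\varepsilon+R)+2\int_0^t(1+L)H+2\int_0^tI,\tag{22}
$$

where, with $\phi=G\cdot w$,

$$
R=\int_0^T\big(\|u-\bar u\|_\infty^2+\varepsilon\|\bar G\|_\infty^2\big)dt,\qquad I=\int\rho\,\phi-\int_{\mathcal G}\phi(X)\,d\mu .
$$

The embedding $H^2\subset C^{1/2}$ gives $\|u-\bar u\|_\infty^2\le Ch\|u\|_{H^2}^2$. Also $\|\bar G\|_\infty\le Ch^{-3/2}(\|\partial_tu\|_2+\|u\|_\infty\|\nabla u\|_2)$. Hence

$$
R\le C(h+\varepsilon h^{-3}).\tag{23}
$$

**Step 2: the displacement in $L^3$.** Since $D_t$ is bounded by the diameter of the torus, (16) gives on $\mathcal G$

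$$
D_t\le C\int_0^t|w(X)|\,ds+C\min\Big(1,\int_0^t|S|\,ds\Big).
$$

For the first term use (9) and $H^1\subset L^3$. For the second use $\min(1,y)^3\le y^2$ and $\int\big(\int_0^t|S|\big)^2d\mu\le\varepsilon tH(t)$. With Young's inequality, this gives

$$
\|D_t\|_{L^3(\mathcal G)}\le C\sqrt{tH}+C(\varepsilon tH)^{1/3}\le C\big(\sqrt{tH}+\varepsilon\big).\tag{24}
$$

**Step 3: the term $I$.** Write

$$
I=\int(\rho-\tilde\rho)\phi+\int_{\mathcal B}\phi(Y)\,d\mu+\int_{\mathcal G}\big[\phi(Y)-\phi(X)\big]d\mu .\tag{25}
$$

Since $H^1\subset L^6$, we have $\|\phi\|_3+\|\nabla\phi\|_{3/2}\le C\|G\|_{H^1}\|w\|_{H^1}$. Bound the first term of (25) by (18) with $r=3$. The second is at most $C\mu(\mathcal B)^{2/3}\|\phi\|_3$. Bound the third by (17) with $r=3$ and (24). With $\lambda=\beta_3+\varepsilon^{2/3}$, we get

$$
2|I|\le C\big(\lambda+\sqrt{tH}\big)\|G\|_{H^1}\|w\|_{H^1}\le\|w\|_{H^1}^2+C\,t\|G\|_{H^1}^2\Big(H+\frac{\lambda^2}t\Big).\tag{26}
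$$

We use (26) for $t\ge\tau:=\lambda^{4/3}$. For $t<\tau$ we use instead $|I|\le C\|G\|_2\|w\|_2\le C\|G\|_2$, which follows from (9) and (2). By (4),

$$
2\int_0^t|I|\le\int_0^t\|w\|_{H^1}^2+C\int_0^ts\|G\|_{H^1}^2H\,ds+C\Big(\sqrt\tau+\frac{\lambda^2}\tau\Big).
$$

The last bracket equals $2\lambda^{2/3}$.

**Step 4: conclusion.** Take $h=\varepsilon^{1/4}$ in (23). Then (22) becomes

$$
H(t)\le C\big(\chi^2+\omega_2^2+\varepsilon^{1/4}+\beta_3^{2/3}\big)+C\int_0^t\big(1+L+s\|G\|_{H^1}^2\big)H\,ds .
$$

By (4) and Grönwall's lemma,

$$
\sup_{t\le T}\sqrt{H(t)}\le C\big(\chi+\omega_2+\varepsilon^{1/8}+\beta_3^{1/3}\big).
$$

This bounds $\|w(t)\|_2$. In (19), the terms in $Z$ and $D$ are at most $C\sup\sqrt H$, by (16). Also $\|V_t\|_{L^2(\mathcal B)}\le C$ for every $t$, by (2) and Fatou's lemma, and $\beta_2\le\beta_3\le C\beta_3^{1/3}$. This proves the first estimate in (b).

Now suppose $u,G\in L^\infty W^{1,\infty}$. Then $\partial_tu$ is bounded, so $\bar G$ is bounded uniformly in $h$. Choosing $h=\varepsilon$ gives $R\le C\varepsilon$. Also $\|\nabla\phi\|_2\le C\|w\|_{H^1}$, so we may use (18) with $r=2$ in (25). For almost every $t$ this gives

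$$
2|I|\le\|w\|_{H^1}^2+C\,t\|G\|_{H^1}^2H+C\big(\beta_2^2+\varepsilon^{4/3}\big).
$$

Hence $\sup\sqrt H\le C(\chi+\omega_2+\beta_2)$, and (19) gives the second estimate.

Finally, in the Grönwall inequalities of Sections 5 and 6, the constants in front of the time integrals depend only on $M$ and $K$. The other constants in them grow at most polynomially in $T$. This gives the form $C=C_*e^{C_*T}$. ∎

## 7. Deduction of the theorems of Han-Kwan and Michel

We need the existence of strong solutions of the limit system. This is the only result on (3) that we quote, and it does not involve (1).

**Proposition** (Danchin–Mucha [DM, Theorem 2.2, Remark 2.1 and (2.7)–(2.8)]). *Let $0\le\rho^0\le M$, and let $u^0$ be divergence free with $\|u^0\|_{H^1}\le M$. There are $T_M,\eta_M>0$ such that (3) has a unique solution on $[0,T_M]$ with*

$$
u\in L^\infty H^1,\qquad\partial_tu,\ \nabla^2u,\ \sqrt t\,\nabla\partial_tu\in L^2L^2,\qquad\sqrt t\,\nabla^2u\in L^\infty L^2,\qquad\nabla u\in L^1L^\infty .
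$$

*If $\|u^0-\langle u^0\rangle\|_2\le\eta_M$, the same holds on every interval $[0,T]$. These norms are bounded in terms of $M$ and the length of the interval.*

This is their result for the density $1+\kappa\rho$, applied in the Galilean frame of zero total momentum. Their smallness condition concerns the product $\|\sqrt{1+\kappa\rho^0}\,u^0\|_2\|\nabla u^0\|_2$, which in that frame is at most $M\sqrt{1+M}\,\eta_M$. Since $\|u\cdot\nabla u\|_{H^1}\le C\|u\|_{H^2}^2$, the solution satisfies (4).

For $\kappa=0$ and small data, $K$ is even independent of $T$. Indeed, $\|u(t)-\langle u^0\rangle\|_2\le Ce^{-t}$, and by classical parabolic smoothing $u$ is bounded in every $H^k$ for $t\ge1$. So all derivatives of $u$ decay exponentially, by interpolation.

Now make the standing assumptions of §1.2. After enlarging $M$, they imply (5), $\|u^0\|_{H^1}\le M$, $\chi\to0$ and $\beta_1\to0$. (Equality of the masses is implicit in the finiteness of $W_1(\rho^0_\varepsilon,\rho^0)$.) By (6), $\beta_2$ and $\beta_3$ tend to $0$ as well.

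The Theorem therefore applies with $T=T_M$. Under the smallness hypotheses of (HM1)–(HM3), with a small enough threshold, we have $\|u^0-\langle u^0\rangle\|_2\le\eta_M$. The Theorem then applies with every $T$.

**(HM1) and (HM2).** We have $\omega_1\le C$. So part (a) gives $\sup_{t\le T}\|u_\varepsilon(t)-u(t)\|_2\le C\chi$ and

$$
\int_0^TW_1\big(f_\varepsilon,\rho\otimes\delta_{v=\sigma u}\big)\,dt\le C(\chi+\beta_1).
$$

It also gives convergence of $f_\varepsilon(t)$, with a rate, for each $t\in(0,T]$. For $\alpha>0$ we replace $\delta_{v=\sigma u}$ by $\delta_{v=0}$ at the cost of

$$
W_1\big(\rho\otimes\delta_{v=\sigma u},\rho\otimes\delta_{v=0}\big)\le\sigma\int\rho|u|\le C\varepsilon^\alpha .
$$

For well-prepared data $\omega_1\to0$, so the convergence is uniform on $[0,T]$. The case $\alpha=\frac12$ is included throughout.

**(HM3).** Hölder's inequality and the preparation hypothesis give

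$$
\omega_2\le C\varepsilon^{1-1/p}+C\|u^0_\varepsilon-u^0\|_2\le C\chi .
$$

Part (b) then gives both convergences, uniformly on $[0,T]$. For a smooth limit it gives the rate

$$
\sqrt\varepsilon+\|u^0_\varepsilon-u^0\|_2+\|\rho^0_\varepsilon-\rho^0\|_{\dot H^{-1}},
$$

which is the rate obtained in [HM]. ∎
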